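\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ob}{\mathcal{O}}

\title{Lifting branched covers of surfaces, with finitely many exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which branched covers $M\to N$ of closed oriented surfaces lift to embeddings in $N\times D^2$. Contrary to a theorem of Kolay, we find branched covers of the two-sphere with no locally flat piecewise linear lift. We then show that each degree contains only finitely many non-liftable covers, counted over all base surfaces together. In the smooth category we answer a question of Kolay by showing that his obstruction is not the only one. We give a finer combinatorial condition which is necessary for a smooth lift, and which is sufficient with finitely many exceptions in each degree. Exceptions occur in this category too.
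\end{abstract}

\maketitle

\section{Introduction}

A closed braid is an embedding in $S^1\times D^2$ whose projection to $S^1$ is a covering, and every finite covering of the circle comes from one. This paper is about the corresponding statement for branched covers of surfaces.

\subsection{Braided embeddings}
Let $p:M\to N$ be an orientation preserving branched cover of closed connected oriented surfaces. We identify the open disc with $\C$. A \emph{lift} of $p$ is a map $f:M\to\C$ such that $(p,f):M\to N\times\C$ is an embedding, called a \emph{braided embedding}. The lift is \emph{smooth} or \emph{piecewise linear} (PL) if this embedding is. As in \cite{FP,Ko}, PL embeddings are required to be locally flat.

\begin{question}
Which branched covers of surfaces lift?
\end{question}

\subsection{Earlier work}
Hansen \cite{Ha} showed that an unbranched cover lifts exactly when its monodromy lifts to the braid group. Petersen \cite{Pe} deduced that regular solvable unbranched covers of orientable surfaces lift. Carter and Kamada \cite{CK} lifted all simple branched covers of $S^2$. Funar and Pagotto \cite{FP} proved that a cover of degree $n$ with $m$ branch values has a PL lift once the genus of $N$ exceeds a non-explicit bound depending on $n$ and $m$.

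The strongest statement in the literature is due to Kolay \cite{Ko}. It asserts that every branched cover of $S^2$, and consequently of any orientable surface, has a PL lift. In the smooth category Kolay found an obstruction. If $e(x)$ is the local degree at a ramification point $x\in M$, there must be signs $\epsilon(x)=\pm1$ with
\begin{equation}\label{eqK}
\sum_x\epsilon(x)\,(e(x)-1)=0 .
\end{equation}
He left open whether this is the only obstruction \cite[Sections 1 and 7.5]{Ko}.

\subsection{Main results}
We first show that the PL assertion is false. Remark~\ref{gap} locates the gap in its proof. Let $\omega=e^{2\pi i/3}$ and $T=\C/\Z[\omega]$.

\begin{thm}\label{thmA}
Let $p_k:T\to T/\langle\omega\rangle\cong S^2$ be multiplication by $k$ followed by the quotient map. For all sufficiently large $k$, the branched cover $p_k$ has no PL lift.
\end{thm}

Next we refine \eqref{eqK}. Let $G\le S_n$ be the monodromy group of $p$. An \emph{orbital} is a $G$-orbit of ordered pairs of distinct sheets. A ramification point $x$ corresponds to a cycle $c$ of a local monodromy. For an orbital $\Ob$ and any sheet $i$ in this cycle, put
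\[
m_\Ob(x)=\#\{\,1\le j<e(x) : (i,c^j(i))\in\Ob\,\}.
\]

\begin{defi}
The cover $p$ is \emph{balanced} if there are signs $\epsilon(x)=\pm1$ such that
\begin{equation}\label{eqB}
\sum_x\epsilon(x)\,m_\Ob(x)=0\qquad\text{for every orbital }\Ob .
\end{equation}
\end{defi}

Summing \eqref{eqB} over all orbitals gives \eqref{eqK}, so the two agree when $G$ is $2$-transitive. A regular cover is balanced exactly when each non-trivial deck transformation has an even number of fixed points (Example~\ref{regular}). The condition is an analogue, for branched covers, of the double point obstruction studied by Melikhov \cite{Me}.

\begin{thm}\label{thmB}
Every branched cover with a smooth lift is balanced. Moreover, there is an absolute constant $C$ such that the following hold for every branched cover $p:M\to N$ of degree $n\ge2$ with $\operatorname{genus}(M)\ge n^{Cn}$.
\begin{enumerate}
\item The cover $p$ has a PL lift.
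\item The cover $p$ has a smooth lift if and only if it is balanced.
\end{enumerate}
In particular, in each degree both statements hold for all but finitely many covers, up to homeomorphisms of $M$ and $N$.
\end{thm}

The hypothesis is on $M$ and not on $N$. So, unlike \cite{FP}, the theorem applies over the sphere and the torus, and it is uniform in the number of branch values. By Theorem~\ref{thmA} the hypothesis cannot be dropped from (1). It cannot be dropped from (2) either.

\begin{thm}\label{thmC}
\leavevmode
\begin{enumerate}
\item Infinitely many covers of $S^2$ of degree $6$ satisfy \eqref{eqK} but are not balanced, and so have no smooth lift.
\item There is a balanced cover $S^2\to S^2$ of degree $729$ with no smooth lift.
\end{enumerate}
\end{thm}

We do not determine all the exceptions, and we do not claim that the bound $n^{Cn}$ is sharp. Kolay's theorem on bases of positive genus was deduced from the case of $S^2$, so it loses its proof. In particular, we do not know whether every unbranched cover of a surface of genus at least two lifts.

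\section{Background}

\subsection{Permutation systems and braid systems}
We write $[x,y]=xyx^{-1}y^{-1}$, and $PB_n$ for the pure subgroup of the braid group $B_n$. Suppose $N$ has genus $g$ and $p$ has $m$ branch values. A choice of standard generators for the fundamental group of their complement records $p$ as a \emph{permutation system}
\[
(a_1,b_1,\dots,a_g,b_g;\,c_1,\dots,c_m),\qquad \prod_i[a_i,b_i]\prod_jc_j=1,
\]
whose entries generate $G$. A \emph{braid system} over it consists of lifts $\alpha_i,\beta_i,\gamma_j\in B_n$ of the entries which satisfy the same relation. The Hurwitz move $(c,c')\mapsto(cc'c^{-1},c)$ on adjacent $c_j$ comes from a change of standard generators.

\subsection{Local models}
A braid is a \emph{completely split unlink} if, up to conjugacy, it is a side by side union of braids each of which closes to an unknot. We call it \emph{elementary} if each of these pieces can be taken of the form $\sigma_1^{\epsilon_1}\cdots\sigma_{e-1}^{\epsilon_{e-1}}$ with $\epsilon_j=\pm1$. We call it \emph{standard} if moreover the $\epsilon_j$ are constant on each piece. Their common value is then the \emph{sign} of that cycle. Any permutation has an elementary lift with any prescribed exponents, of length at most $n^2$ in the Artin generators.

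We use the following criterion, which is not affected by the gap in Remark~\ref{gap}.

\begin{prop}[{\cite[Section 5]{Ko}; for PL see also \cite[Chapter 16]{Ka}, \cite[Section 2]{FP}}]\label{local}
The cover $p$ has a PL (respectively smooth) lift if and only if there is a braid system in which every $\gamma_j$ is a completely split unlink (respectively is standard). For a smooth lift $f$, the sign of the cycle belonging to a ramification point $x$ is the sign of $\det df_x$.
\end{prop}

\begin{remark}\label{gap}
The argument in \cite[Section 7.4]{Ko} shows that each $\gamma_j$ closes to an unlink in $S^3$, but not that it is completely split. This already fails in the first example worked out there, where $(14)(23)$ is lifted to $\sigma_2^{-1}\sigma_1^{-1}\sigma_2\sigma_3^{-1}\sigma_2^{-1}\sigma_1$. Under
\[
\sigma_1,\sigma_3\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}
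\]
this braid has trace $-2$. A completely split unlink of that cycle type is conjugate to some $\sigma_1^{\pm1}\sigma_3^{\pm1}$, and so has trace $2$.
\end{remark}

\section{Linking numbers and balanced covers}

Let $B_G\le B_n$ be the preimage of $G$. For an orbital $\Ob$, the winding number of $\prod_{(i,j)\in\Ob}(z_i-z_j)$ along a braid defines a homomorphism $\lambda_\Ob:B_G\to\Z$. In a braid diagram, $\lambda_\Ob$ is the sum over $(i,j)\in\Ob$ of half the signed number of crossings of strands $i$ and $j$.

In $\sigma_1^{\epsilon_1}\cdots\sigma_{e-1}^{\epsilon_{e-1}}$, the $j$-th crossing is between two strands which are $j$ steps apart in the cycle. So an elementary $\gamma\in B_G$ has
\begin{equation}\label{eqlam}
\lambda_\Ob(\gamma)=\sum_{\text{cycles }c}\ \ \sum_{j\,:\,(i,c^j(i))\in\Ob}\frac{\epsilon_j+\epsilon_{e-j}}2 ,
\end{equation}
where $e$ is the length of $c$, $i$ is one sheet in $c$, and $1\le j<e$.

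\begin{prop}\label{linking}
\leavevmode
\begin{enumerate}
\item Standard lifts $\gamma_j$ of the $c_j$ satisfy $\sum_j\lambda_\Ob(\gamma_j)=0$ for all $\Ob$ if and only if their signs satisfy \eqref{eqB}. In particular, the signs of a smooth lift satisfy \eqref{eqB}.
\item Every permutation system has elementary lifts $\gamma_j$ of the $c_j$, of length at most $n^2$, with $\sum_j\lambda_\Ob(\gamma_j)=0$ for all $\Ob$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eqlam}, a cycle of sign $\epsilon(x)$ contributes $\epsilon(x)m_\Ob(x)$. For the last sentence, apply $\lambda_\Ob$ to the relation of a braid system.

(2) Take $\epsilon_{e-j}=-\epsilon_j$ whenever $j\ne e/2$. Odd cycles then contribute nothing. An even cycle contributes $\epsilon_{e/2}$ to exactly one orbital $\Ob$, and this orbital is invariant under $(i,j)\mapsto(j,i)$. For such $\Ob$, the map $\lambda_\Ob$ is even on pure braids. Since $\prod[\alpha_i,\beta_i]\prod\gamma_j$ is pure for any choice of lifts, an even number of cycles contribute to $\Ob$. Choose half of their exponents $\epsilon_{e/2}$ positive and half negative.
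\end{proof}

\begin{example}\label{regular}
For a regular cover the orbitals correspond to the deck transformations $\phi\neq1$, and \eqref{eqB} says that the signs of the fixed points of each $\phi$ sum to zero. So each $\phi$ must have an even number of fixed points. Conversely, suppose this holds. Point stabilizers are cyclic, so by downward induction on $K$, an even number of points have stabilizer exactly $K$, for each cyclic $K\neq1$. Giving half of them each sign shows that the cover is balanced.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thmC}(1)]
Let $\rho$ be a $6$-cycle and take the system $(\rho,\rho^2,\rho^3,\dots,\rho^3)$ over $S^2$, with an odd number of entries $\rho^3$. The numbers $e(x)-1$ are $5,2,2$ and an odd number of $1$'s, so \eqref{eqK} has a solution. A generator of the deck group has exactly one fixed point, so the cover is not balanced.
\end{proof}

\section{Lifting branched covers of large genus}

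In this section we prove Theorem~\ref{thmB}. We lift a bounded part of the cover up to an error in $[PB_n,PB_n]$, and use the remaining handles and branch values to cancel the error. A quantity is called \emph{small} if it is at most $n^{Cn}$ for some absolute constant $C$.

\subsection{Splitting off handles and blocks}
Put $Q=2\cdot n!$. A \emph{trivial handle} is a pair $a_i=b_i=1$. A \emph{block} is a run of $Q$ equal entries among the $c_j$; its product is $1$. We split off handles as Dunfield and Thurston do \cite{DT}, and blocks as Conway and Parker do (see \cite[Appendix]{FV}).

\begin{lem}\label{core}
The permutation system of $p$ can be chosen to consist of trivial handles, a \emph{core}, and blocks, in this order, where the core is a permutation system of small length generating $G$. If $p$ is balanced, the core can be chosen balanced. Each block can be conjugated by any element of $G$ without changing the other entries.
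\end{lem}

\begin{proof}
\emph{Handles.} A subsurface of genus at least $|G|$ contains based loops $y_1,\dots,y_{|G|}$ for which every product $y_{i+1}\cdots y_j$ is represented by a non-separating simple curve. Two of the $|G|+1$ initial products have equal monodromy, so one of these curves has trivial monodromy.

Suppose $g\ge2|G|$. Cutting and repeating gives disjoint curves $x_1,\dots,x_{|G|}$ with trivial monodromy and connected complement. Now run the argument with loops $y_i$ dual to the $x_i$. It gives a simple curve of trivial monodromy which meets some $x_j$ once, and hence a trivial handle. So all but at most $2|G|$ of the handles can be made trivial.

\emph{Blocks.} Fix signs on the ramification points, satisfying \eqref{eqB} if $p$ is balanced. Each $c_j$ is then one of at most $2^nn!$ permutations with signed cycles. Whenever one of these occurs more than $Q$ times outside the existing blocks, move $Q+1$ copies to the right by Hurwitz moves and declare the last $Q$ of them a block. The entries outside the blocks still generate $G$. At the end at most $m_0=2^nn!\,Q$ of the $c_j$ are outside the blocks. Call these \emph{loose}. If $p$ is not balanced, take the loose entries and the remaining handles as the core.

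\emph{Balancing the core.} There are $r<n$ orbitals. Each branch value contributes to \eqref{eqB} a vector in $\Z^r$ of sup norm at most $n$. So each block contributes a vector in $Q\Z^r$ of norm at most $Qn$. Choose a minimal family of blocks whose vectors, together with those of the loose entries, sum to zero.

The Steinitz lemma \cite{GS} says that vectors of norm at most $R$ in $\R^r$ with sum zero can be ordered so that all partial sums have norm at most $rR$. Order our vectors in this way. Along a run of consecutive blocks the partial sums are congruent modulo $Q$, and they are distinct by minimality. So a run contains at most $(2n^2+1)^n$ blocks, and there are at most $m_0+1$ runs. Blocks can be reordered freely, as each has product $1$. We may therefore add this small family to the core.

\emph{Conjugation.} A block is supported in a disc with trivial boundary monodromy. Dragging this disc around a loop in the core conjugates the block by the monodromy of the loop, and changes nothing else.
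\end{proof}

\subsection{Lifting the core}
We view braids as mapping classes of the marked disc. For an arc $s$ joining two marked points, let $T_s$ be the full twist about $s$. A \emph{triangle commutator} is an element $[T_s,T_t]$, where $s$ and $t$ share one endpoint and are otherwise disjoint. The set of triangle commutators is closed under inversion and under conjugation in $B_n$.

\begin{lem}\label{error}
Suppose the $c_j$ in the core have lifts $\gamma_j$ of length at most $n^2$ with $\sum_j\lambda_\Ob(\gamma_j)=0$ for all $\Ob$. After conjugating the $\gamma_j$ by pure braids, the $a_i,b_i$ in the core have lifts $\alpha_i,\beta_i$ such that $w=\prod[\alpha_i,\beta_i]\prod\gamma_j$ is a product of a small number of triangle commutators.
\end{lem}

\begin{proof}
Start with any $\alpha_i,\beta_i$ of length at most $n^2$. Then $w$ is pure and has small length. The abelianization $V$ of $PB_n$ is the permutation module on unordered pairs of sheets. Since $\lambda_\Ob(w)=0$ for all $\Ob$, the coefficients of $\bar w\in V$ sum to zero on each $G$-orbit.

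Let $y$ be a pure braid, and let $u$ be the permutation of the part of the product preceding a given factor. The replacements $\gamma_j\to y\gamma_jy^{-1}$, $\alpha_i\to\alpha_iy$ and $\beta_i\to\beta_iy$ change $\bar w$ by
\[
u(1-c_j)\bar y,\qquad ua_i(1-b_i)\bar y,\qquad ua_ib_i(1-a_i^{-1})\bar y
\]
respectively, and these changes add. So we can add to $\bar w$ any element of $(1-v)V$, where $v$ is one of
\[
uc_ju^{-1},\qquad (ua_i)b_i(ua_i)^{-1},\qquad (ua_ib_i)a_i^{-1}(ua_ib_i)^{-1}.
\]
By induction from the left, these elements $v$ generate $G$. Any pair of sheets is carried to any other in its orbit by at most $n^2$ of the $v^{\pm1}$. Thus we can achieve $\bar w=0$ while keeping the length $L$ of $w$ small.

Changing at most $L$ crossings makes $w$ layered, and so trivial. Hence $w$ is a product of at most $L$ braids $z\sigma_i^{\pm2}z^{-1}$, with each $z$ of length at most $L$. Let $A_{ij}$ be the usual generators of $PB_n$. By the standard relations, the conjugate of $A_{ij}$ by $\sigma_l^{\pm1}$ is some $A_{i'j'}$ times at most one triangle commutator. Likewise, each $[A_{ij},A_{i'j'}]$ is a product of at most two triangle commutators. So, at the cost of $O(L^2)$ triangle commutators, we can rewrite $w$ as a word of length at most $L$ in the $A_{ij}^{\pm1}$ and then sort its letters. The sorted word is trivial because $\bar w=0$.
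\end{proof}

\subsection{Cancelling triangle commutators}
Fix a conjugacy class $\mathcal C\ne\{1\}$ of $G$, and let
\[
\mathcal K=\{[y,\alpha] : y\in PB_n,\ \alpha\text{ standard with permutation in }\mathcal C\}.
\]
This set is closed under conjugation by $PB_n$. It is also closed under inversion, since $[y,\alpha]^{-1}=[y^{-1},y\alpha y^{-1}]$.

\begin{lem}\label{block}
Let $\kappa\in\mathcal K$. After conjugation in $G$, any block with entries in $\mathcal C$ has a lift by standard braids with product $\kappa$. Every block also has a lift by standard braids with product $1$.
\end{lem}

\begin{proof}
Write $\kappa=[y,\alpha]$, and conjugate the block so that its entries equal the permutation of $\alpha$. Let $\bar\alpha$ be obtained from $\alpha$ by reversing all exponents in each piece. It is standard and has the same permutation. The $e$-th powers of $\sigma_1\cdots\sigma_{e-1}$ and $\sigma_1^{-1}\cdots\sigma_{e-1}^{-1}$ are opposite full twists, so $\alpha^{Q/2}\bar\alpha^{Q/2}=1$. Lift the block to $Q/2$ copies of $\alpha$ followed by $Q/2$ copies of $\bar\alpha$, and replace the first entry by $y\alpha y^{-1}$. For the last statement take $y=1$.
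\end{proof}

The next lemma needs only the transitivity of $G$. The class $\mathcal C$ need not generate $G$.

\begin{lem}\label{triangle}
Every triangle commutator is a product of two elements of $\mathcal K$.
\end{lem}

\begin{proof}
Any two triangle commutators on the same three marked points are conjugate in $PB_n$, up to inversion. Indeed, two paths through these points in the same order differ by a pure braid. Also, the twists about the three sides of a triangle have product central in the group they generate, so the choice of middle point does not matter. We may therefore choose the arcs $s,t$ as we like.

By transitivity, some $c\in\mathcal C$ moves one of the three points. Let $\alpha$ be a standard lift of $c$ with all signs positive. It is supported in disjoint round discs, one for each non-trivial cycle. In each disc the marked points are the vertices of a regular polygon, which $\alpha$ rotates by one step.

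Suppose we can choose $s,t$ so that one of the arcs $s'=\alpha^{\pm1}(s)$ is disjoint from $t$ or equal to $t$. Then $\kappa=T_sT_{s'}^{-1}$ lies in $\mathcal K$, and $T_{s'}$ commutes with $T_t$. So $[T_s,T_t]=\kappa\cdot T_t\kappa^{-1}T_t^{-1}$, as required. There are three cases.

\emph{The points lie in three different cycles.} Let $s$ and $t$ start at a point moved by $c$ and leave its disc side by side, almost radially. Let each of them avoid the discs containing neither of its endpoints. One of $\alpha^{\pm1}$ drags the start of $s$ to the side away from $t$, and the resulting arc is disjoint from $t$.

\emph{The points lie in one cycle, of length $e$.} They cut the polygon into three gaps. Let $s$ and $t$ be the chords spanning the two shortest gaps. If $e=3$, one of $\alpha^{\pm1}(s)$ is $t$. If $e\ge4$, the third gap has length at least two, and rotating $s$ one step into it makes $s$ disjoint from $t$.

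\emph{Exactly two of the points lie in one cycle, of length $e$.} Let $s$ be the chord joining them, and let $t$ leave the disc radially from an endpoint $x$ of $s$. If $e\geq3$, one of the chords $\alpha^{\pm1}(s)$ misses $x$, and so misses $t$. If $e=2$ we argue directly. The braid $\alpha'=T_s^{-1}\alpha$ is standard, with the sign of this cycle reversed, and
\[
[T_t,T_s]=[T_t,\alpha]\cdot T_s[T_t,\alpha']^{-1}T_s^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The first assertion is Proposition~\ref{linking}(1). Decompose the system of $p$ as in Lemma~\ref{core}. By Proposition~\ref{linking}, the $c_j$ in the core have elementary lifts satisfying the hypothesis of Lemma~\ref{error}. If $p$ is balanced, these lifts can be taken standard. So the core has a lift whose product $w$ is a product of a small number $D$ of triangle commutators.

By Riemann--Hurwitz, $2\operatorname{genus}(M)-2\le n(2g-2)+(n-1)m$. The core has small length, and $G$ has at most $n!$ conjugacy classes. So if $C$ is large enough, there are either $D$ trivial handles, or $2D$ blocks with entries in one conjugacy class.

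In the first case, lift $D$ trivial handles to pairs $(T_s,T_t)$ whose commutators multiply to $w^{-1}$. In the second case, use Lemmas~\ref{block} and~\ref{triangle} to lift $2D$ blocks with total product $w^{-1}$. Lift the other trivial handles and blocks with product $1$. This gives a braid system, and Proposition~\ref{local} gives the required lift.

Finally, bounding $n$ and the genus of $M$ bounds $g$ and $m$, which leaves finitely many permutation systems.
\end{proof}

\section{Non-liftable covers in the piecewise linear category}

In this section we prove Theorem~\ref{thmA}. Proposition~\ref{linking}(2) shows that linking numbers cannot obstruct a PL lift, so we look at triples of sheets. The tool is Arnold's relation \cite{Ar}. Compare \cite{AK}, where triples of points are used to obstruct embeddings of $2$-complexes in $\R^4$.

Let $T[k]$ be the $k$-torsion subgroup of $T$. For $P\in T[k]$ and $j\in\Z/3$, write $P_j$ for the map $x\mapsto P+\omega^jx$. These maps form a group $\Gamma$ whose orbits are the fibers of $p_k$. Every ramification point has local degree $3$. Put $\theta=1-\omega$, and let $Z=\{z\in T:\theta z=0\}$ be the set of three fixed points of $\omega$.

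Suppose $f:T\to\C$ is a PL lift of $p_k$. We use only two facts: $f$ is continuous and injective on $\Gamma$-orbits, and the $3$-braid at each ramification point closes to an unknot.

We first normalize $f$. Take round discs of equal radius about the ramification points, so small that distinct discs in one orbit have images with disjoint convex hulls. Outside the discs, injectivity on orbits is an open condition, so we may perturb $f$ to be smooth there. Inside the disc about $X$, redefine $f$ as the cone on its boundary values with vertex $f(X)$. Both facts are preserved, and $f$ is now Lipschitz and piecewise smooth.

\subsection{An identity for triples of sheets}
For distinct $s,s'\in\Gamma$ put $F=f\circ s-f\circ s'$. Its zeros are the finitely many points where $s=s'$. In polar coordinates $(\rho,t)$ about a zero, $F=\rho\,\eta(t)$ with $\eta$ nowhere zero. Let $r(x)$ be the winding number of $F$ about a zero $x$. These numbers sum to zero.

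Let $u$ be the Green function, harmonic away from the zeros, with $u-r(x)\log\rho$ harmonic near each zero $x$. Then $d\arg F-{*du}$ is closed and has no periods about the zeros. So
\begin{equation}\label{hodge}
\alpha:=\frac{1}{2\pi}\,d\arg F=\frac1{2\pi}\,{*du}+\xi+dh ,
\end{equation}
where $\xi$ is a translation invariant $1$-form, and $h$ is a bounded function of mean zero. The function $h$ is locally Lipschitz away from the zeros, and $|dh|=O(1/\rho)$ near them. The data $r,\xi,h$ do not change when $s$ and $s'$ are swapped. They are pulled back by $\phi\in\Gamma$ when $(s,s')$ is replaced by $(s\phi,s'\phi)$.

\begin{lem}\label{arnold}
Let $s_0,s_1,s_2\in\Gamma$ be distinct, and suppose there is no point of $T$ at which all three agree. Use subscripts $ij$ for the data of $(s_i,s_j)$. Then, summing over the cyclic permutations of $0,1,2$,
\begin{equation}\label{eqtriple}
\sum_{\rm cyc}\int_T\xi_{01}\wedge\xi_{12}\;+\;\sum_{\rm cyc}\ \sum_x r_{01}(x)\bigl(h_{12}(x)-h_{20}(x)\bigr)=0 .
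\end{equation}
\end{lem}

\begin{proof}
The functions $F_{01},F_{12},F_{20}$ have disjoint zero sets and sum to zero. The latter gives Arnold's relation $\sum_{\rm cyc}d\log F_{01}\wedge d\log F_{12}=0$. Its real part is
\[
4\pi^2\sum_{\rm cyc}\alpha_{01}\wedge\alpha_{12}=\sum_{\rm cyc}d\log|F_{01}|\wedge d\log|F_{12}| .
\]
Apply Stokes' theorem on the complement of discs of radius $\rho$ about the zeros. At each zero only one of the two factors is singular, so after integrating by parts the boundary terms are $O(\rho\log\rho)$. Thus each term on the right has integral zero.

Now expand $\alpha_{01}\wedge\alpha_{12}$ using \eqref{hodge}. We have ${*du}\wedge{*du'}=du\wedge du'$ and ${*du}\wedge\xi'=-du\wedge{*\xi'}$. So, by the same argument, the terms of the types ${*du}\wedge{*du'}$, ${*du}\wedge\xi'$, $dh\wedge\xi'$ and $dh\wedge dh'$ have integral zero. Stokes' theorem also gives $\frac1{2\pi}\int{*du}\wedge dh'=\sum_xr(x)h'(x)$. Therefore
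\[
\int_T\alpha_{01}\wedge\alpha_{12}=\int_T\xi_{01}\wedge\xi_{12}+\sum_xr_{01}(x)h_{12}(x)-\sum_xr_{12}(x)h_{01}(x).
\]
Summing cyclically gives \eqref{eqtriple}.
\end{proof}

We call the first sum in \eqref{eqtriple} the \emph{area term}. It vanishes when two of the three forms $\xi_{ij}$ are equal. We call $\sum_xr_{01}(x)(h_{12}(x)-h_{20}(x))$ the \emph{contribution} of the pair $(s_0,s_1)$. It changes sign when $s_0$ and $s_1$ are swapped, and it is unchanged when the whole triple is composed on the right with an element of $\Gamma$.

\subsection{Coloring the torsion points}
For $P\in T[k]$, the pair $(P_0,P_1)$ has zero set $Z$. Define the \emph{color} of $P$ to be the data $(r,\xi)$ of this pair, where $r:Z\to\Z$. Put
\[
\mathcal A(\xi)=3\int_T\xi\wedge\omega^*\xi .
\]
This is a definite quadratic form in $\xi$, since $\omega^*$ is a rotation of order three.

\begin{lem}\label{colors}
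Every color has $\mathcal A(\xi)\ne0$. All colors lie in a finite set which does not depend on $k$ or $f$.
\end{lem}

\begin{proof}
Put $f_j=f\circ P_j$. As $x$ circles $z\in Z$, the points $f_0(x),f_1(x),f_2(x)$ trace out $\beta_z^3$, where $\beta_z$ is the $3$-braid at the ramification point $P+z$. A $3$-braid closing to the unknot is conjugate to $\sigma_1\sigma_2$, $\sigma_1^{-1}\sigma_2^{-1}$ or $\sigma_1\sigma_2^{-1}$ \cite{BM,MP}. Accordingly $r(z)$ is $1$, $-1$ or $0$. Since $\sum_z r(z)=0$, the number $b$ of points with $r(z)=0$ is $1$ or $3$.

Consider the map $\chi=(f_2-f_0)/(f_1-f_0)$ from $T\setminus Z$ to $\C\setminus\{0,1\}$. The fundamental group $\Phi$ of the target is $PB_3$ modulo its center, which is free on $\sigma_1^2,\sigma_2^2$. If $r(z)=\pm1$, then $\beta_z^3$ is central, so the loop about $z$ has trivial image. If $r(z)=0$, the identity $(\sigma_1\sigma_2^{-1})^3=[\sigma_1^2,\sigma_2^2]$ shows that this loop maps to a generator of $[\Phi,\Phi]/[\Phi,[\Phi,\Phi]]\cong\Z$.

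In particular $\chi$ induces a map $H_1(T)\to H_1(\Phi)=\Z^2$. In $\pi_1(T\setminus Z)$, the product of the three peripheral loops is the commutator of two loops giving a basis of $H_1(T)$. So the determinant of this map is a sum of $b$ terms $\pm1$. It is therefore $\pm1$ or $\pm3$.

The two coordinates of the map are the classes of $\alpha_{12}-\alpha_{01}$ and $\alpha_{20}-\alpha_{01}$. Now $F_{12}=F_{01}\circ\omega$ and $F_{20}=F_{01}\circ\omega^2$. Also $du$ is $\omega$-invariant, because $\omega$ fixes $Z$ pointwise. So these classes are $\omega^*\xi-\xi$ and $(\omega^2)^*\xi-\xi$, and the determinant is $\pm\mathcal A(\xi)$. Thus $1\le|\mathcal A(\xi)|\le3$. Since $\omega^*\xi-\xi$ is an integral class, only finitely many $\xi$ are possible.
\end{proof}

\subsection{Monochromatic hexagons}
Let $U=\{\pm1,\pm\omega,\pm\omega^2\}$.

\begin{prop}\label{hexagon}
Let $O,d_0\in T[k]$ with $\theta d_0\neq0$. Then the points of $S=\{O\}\cup(O+Ud_0)$ do not all have the same color.
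\end{prop}

\begin{proof}
Suppose they all have color $(r,\xi)$. For distinct $P,R\in T[k]$, not necessarily in $S$, and $j\in\Z/3$, put
\[
H_j(P,R)=\sum_{z\in Z}r(z)\,h_{P_0,R_j}(z).
\]
This is defined because $P_0(z)\ne R_j(z)$ for $z\in Z$. As $\omega$ fixes $Z$ pointwise, the same sum for the pair $(P_i,R_j)$ equals $H_{j-i}(P,R)$. In particular $H_j(P,R)=H_{-j}(R,P)$. For $d\in Ud_0$ and $R=P+\theta d$, set
\[
e_j(P,d)=H_{j-1}(P,R)-H_j(P,R).
\]
Directly from the definitions,
\begin{equation}\label{eqsym}
e_0+e_1+e_2=0,\qquad e_j(P,d)=-e_{1-j}(P+\theta d,-d).
\end{equation}

Lemma~\ref{arnold} applies to the triple $(P_0,P_1,R_j)$. If $P\in S$, the pair $(P_0,P_1)$ contributes $e_j(P,d)$. We find the other contributions by a change of variable.

\emph{Case $j=0$.} Put $P'=P-\omega d$ and suppose $P,P'\in S$. The substitution $x\mapsto x-d$ turns the triple into $((P'-\theta d)_0,P'_1,P'_0)$. So the second pair contributes $-e_0(P',-d)$. The pair $(R_0,P_0)$ has no zeros. Also $\xi_{01}=\xi_{12}=\xi$, so the area term vanishes. Hence
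\begin{equation}\label{eq0}
e_0(P,d)=e_0(P-\omega d,-d).
\end{equation}

\emph{Case $j=1$.} Put $P'=P+d$ and suppose $P,P'\in S$. The substitution $x\mapsto x+d$ gives $(P'_0,(P'-\theta d)_1,P'_1)$. So the third pair contributes $-e_1(P',-d)$. The pair $(P_1,R_1)$ has no zeros, and $\xi_{01}=\xi_{20}=\xi$. Hence
\begin{equation}\label{eq1}
e_1(P,d)=e_1(P+d,-d).
\end{equation}

\emph{Case $j=2$.} Put $P'=P+d$. The substitution $x\mapsto\omega^2(x+d)$ gives $((P'+\theta\omega^2d)_2,P'_0,P'_1)$. This is a cyclic shift of the triple belonging to $(P+d,\omega^2d)$. Repeating the step leads to $(P-\omega d,\omega d)$. If $P$, $P+d$ and $P-\omega d$ all lie in $S$, the three forms are $\xi$, $\omega^*\xi$ and $(\omega^2)^*\xi$. Hence
\begin{equation}\label{eq2}
\mathcal A(\xi)+e_2(P,d)+e_2(P+d,\omega^2d)+e_2(P-\omega d,\omega d)=0 .
\end{equation}

Now take $P=O$ in \eqref{eq2}, and sum over $d=vd_0$ for the six elements $v\in U$. Using \eqref{eq1}, \eqref{eqsym} and \eqref{eq0} in turn,
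\[
e_1(O,d)=e_1(O+d,-d)=-e_0(O+\omega d,d)=-e_0(O,-d).
\]
Hence $\sum_de_2(O,d)=-\sum_d\bigl(e_0(O,d)+e_1(O,d)\bigr)=0$. Next, \eqref{eqsym} gives
\[
e_2(O+d,\omega^2d)=-e_2(O+\omega^2d,-\omega^2d).
\]
The right side is minus the last term of \eqref{eq2} with $d$ replaced by $-\omega d$. So the last two terms of \eqref{eq2} also cancel in the sum. We are left with $6\mathcal A(\xi)=0$, contradicting Lemma~\ref{colors}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We use Gallai's theorem \cite{GRS}. Given a finite set $X\subset\Z^2$ and a finite set of colors, there is $K$ such that every coloring of $\Z^2$ has a monochromatic subset $x_0+mX$ with $1\le m\le K$. Take $X=\{0\}\cup U\subset\Z[\omega]$ and the colors of Lemma~\ref{colors}. Then $K$ does not depend on $k$.

Suppose $k>K$ and $p_k$ has a PL lift. Give $x\in\Z[\omega]$ the color of $x/k\in T[k]$. We obtain a monochromatic set $\{O\}\cup(O+Ud_0)$ with $d_0=m/k$. Since $0<m<k$, we have $\theta d_0\ne0$ in $T$. This contradicts Proposition~\ref{hexagon}.
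\end{proof}

\section{A balanced cover with no smooth lift}

In this section we prove Theorem~\ref{thmC}(2). We first find a solution of \eqref{eqB} which no smooth lift realizes. We then compose with a second cover, so that it becomes the only solution up to sign.

\subsection{A rigid choice of signs}
Let $G_0=\F_3^2\rtimes\{\pm1\}$ act on the nine points of $\F_3^2$. Let $\ell:S^2\to S^2$ be the cover of degree $9$ with branch values $y_1,\dots,y_4$ and monodromies the \emph{point reflections} $x\mapsto v_i-x$, for $v_i=(0,0),(1,0),(1,1),(0,1)$. These generate $G_0$. There are four orbitals, given by the difference of two points up to sign. Each point reflection has one fixed point, and one $2$-cycle in each orbital.

\begin{prop}\label{veech}
No smooth lift of $\ell$ has all signs positive over two of the $y_i$ and all signs negative over the other two.
\end{prop}

\begin{proof}
Call $(\tau_1,\tau_2,\tau_3,\tau_4)\in B_9^4$ \emph{admissible} if each $\tau_i$ is standard with positive signs, their permutations are point reflections generating $G_0$, and
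\[
\eta:=\tau_1\tau_2^{-1}=\tau_4\tau_3^{-1}.
\]
After Hurwitz moves, a lift as in the statement gives an admissible tuple. Conjugating $\tau_3$ and $\tau_4$ by a power of $\eta$ preserves admissibility. So does passing to $(\tau_3,\tau_2,\eta^{-1}\tau_1\eta,\eta^{-1}\tau_4\eta)$.

Let $\Sigma$ be the closed genus four double cover of the sphere, branched at the nine marked points and at infinity. We identify $H_1(\Sigma;\F_2)$ with the even subsets of the nine points. A half twist exchanging $i$ and $j$ lifts to a Dehn twist about a curve in the class $\{i,j\}$. So $\tau_i$ lifts to the positive multitwist $T_i$ about a multicurve $C_i$ with four components. Put $H=T_1T_2^{-1}=T_4T_3^{-1}$.

We recall Thurston's construction \cite[Section 6]{Th}, \cite[Section 5]{Le}. Suppose $C_1\cup C_2$ fills $\Sigma$, and let $\mu$ be the operator norm of the geometric intersection matrix of $C_1$ and $C_2$. There is a flat structure in which $T_1$ and $T_2$ are affine, with derivatives
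\[
\begin{pmatrix}1&\mu\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\-\mu&1\end{pmatrix}.
\]
The map $H$ is then pseudo-Anosov. Its stretch factor $e^l$ satisfies $2\cosh l=2+\mu^2$, and its axis lies in the Teichm\"uller disc of this flat structure.

\begin{claim}
For an admissible tuple, $C_1\cup C_2$ and $C_3\cup C_4$ both fill $\Sigma$.
\end{claim}

Distinct point reflections share no $2$-cycle. So if $C_1$ and $C_2$ had a common curve, $\tau_1$ and $\tau_2$ would have the same permutation, and so would $\tau_3$ and $\tau_4$. But two point reflections do not generate $G_0$. Hence there is no common curve.

Apply Thurston's construction to each component of the subsurface filled by $C_1\cup C_2$; an annular component carries a single twist. It shows that a simple closed curve is fixed by $H$ exactly when it is disjoint from $C_1\cup C_2$. The same holds for $C_3\cup C_4$. So a curve missing one of these unions misses all sixteen curves.

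Since $G_0$ is transitive, the sixteen curves span $H_1(\Sigma;\F_2)$. Their union is connected, because $2$-cycles with exactly one common point give curves with odd intersection number. So a curve missing all of them separates, and one of its sides is a disc. This proves the claim.

Norms of $4\times4$ integer matrices form a closed discrete set, so we may choose an admissible tuple with $\mu$ minimal. A pseudo-Anosov class has a unique axis, and a geodesic lies in a unique Teichm\"uller disc. So the pairs $(C_1,C_2)$ and $(C_4,C_3)$ give the same disc and the same $\mu$. All four $T_i$ are therefore affine in one flat structure. Moreover, some $J\in PSL_2(\R)$ conjugates the pair of derivatives $(dT_1,dT_2)$ to $(dT_4,dT_3)$. This $J$ commutes with the hyperbolic element $dH$, so $J=(dH)^t$ for some real $t$. Conjugating $\tau_3,\tau_4$ by a power of $\eta$, we may assume $|t|\le\frac12$.

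Write $dT_2(w)=w+\det(v,w)v$, where $v=(0,\sqrt\mu)$. Then $dT_3$ is given by the same formula with $Jv$ in place of $v$. So $d(T_3T_2^{-1})$ has trace $2+\mu'^2$, where $\mu'=|\det(v,Jv)|$.

Diagonalizing $dH$ shows that $|\det(v,(dH)^tv)|$ is proportional to $\sinh(|t|l)$, and at $t=1$ it equals $\mu^2$. Since $\mu=2\sinh(l/2)$,
\[
\mu'\le\mu^2\,\frac{\sinh(l/2)}{\sinh l}=\mu\tanh(l/2)<\mu .
\]
There is an admissible tuple beginning with $\tau_3,\tau_2$. Comparing the two expressions for the stretch factor of $T_3T_2^{-1}$ shows that its norm is $\mu'$. This contradicts minimality.
\end{proof}

\subsection{Forcing the signs}
The product of the $44$-cycle $(1\ 2\cdots44)$ and the $48$-cycle $(11\ 10\cdots1\ 45\ 46\cdots81)$ is a $71$-cycle. So there is a cover $q:S^2\to S^2$ of degree $81$ with exactly three ramification points $y_1,y_2,y_0$, of local degrees $44,48,71$. Its monodromy group is transitive and contains a cycle of prime length $71>81/2$, so it is primitive. By Jordan's theorem it contains the alternating group, and so it is $2$-transitive.

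Choose $y_3,y_4$ over two distinct regular values of $q$. Take $\ell$ branched over $y_1,\dots,y_4$, and put $p=q\circ\ell$. This cover has degree $729$.

\begin{proof}[Proof of Theorem~\ref{thmC}(2)]
The sheets of $p$ fall into $81$ fibers of $\ell$. The monodromy about $q(y_3)$ is a point reflection on one of these fibers and is trivial on the others. The conjugates of a point reflection generate $G_0$, so the monodromy group of $p$ contains $G_0^{81}$. Hence $p$ has five orbitals: the four orbitals of $\ell$, and one more consisting of all pairs in different fibers of $\ell$.

For each of the first four, \eqref{eqB} says that the signs of four ramification points of $\ell$, one over each of $y_1,\dots,y_4$, sum to zero. For the fifth, let $e_\ell$ denote the local degree of $\ell$, and put $s_i=\sum_{x\in\ell^{-1}(y_i)}e_\ell(x)\epsilon(x)$ for $i=0,1,2$. Then \eqref{eqB} reads
\[
43s_1+47s_2+70s_0=0 .
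\]
Each $s_i$ is odd, and $|s_i|\le9$. Reducing modulo $10$ and $7$ gives $s_1\equiv s_2\pmod{10}$ and $s_1\equiv2s_2\pmod7$. The only solutions are $(s_1,s_2,s_0)=\pm(7,7,-9)$.

Take the solution $(7,7,-9)$; the other is symmetric. Over each of $y_1$ and $y_2$, it forces the four ramification points of $\ell$ to be positive and the remaining point to be negative. It forces all points over $y_0$ to be negative. The first four equations then force the ramification points over $y_3$ and $y_4$ to be negative. These signs do satisfy all five equations, so $p$ is balanced.

A smooth lift $f$ of $p$ is also a smooth lift of $\ell$. The signs at the ramification points of $\ell$ are the same for both, being the signs of $\det df$. By Proposition~\ref{linking}(1) they are the signs just found, or their negatives. This contradicts Proposition~\ref{veech}.
\end{proof}

\end{document}
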